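# One-sided Fourier smoothness of unimodular functions: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourgain and Kahane proved that a unimodular VMO function on the circle lies in the Sobolev space $H^s$, $s>0$, as soon as its analytic part does. We replace VMO by a necessary and sufficient condition, valid for every measurable unimodular function. The result holds for all exponents $1<p<\infty$ and all doubling weights, including logarithmic ones. For weights of at most linear growth, doubling is necessary. For VMO functions outside $H^s$, we show that the two halves of the Sobolev sum diverge at the same rate, with ratio tending to 1.

## 1. Introduction

Throughout, $f\sim\sum a_n\zeta^n$ is a measurable function on the unit circle $\mathbb T$ with $|f|=1$ a.e., and $F$ is its harmonic extension to the disc $\mathbb D$. For a function $g$ we write $g_+=\sum_{n>0}\hat g(n)\zeta^n$ and $g_-=\sum_{n<0}\hat g(n)\zeta^n$.

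### Known results

Answering a question of Brezis, Bourgain and Kahane [2] (see also [8]) proved that, for $f\in\mathrm{VMO}$ and $s>0$,
$$\sum_{n>0}n^{2s}|a_n|^2<\infty\quad\Longrightarrow\quad\sum_{n\in\mathbb Z}|n|^{2s}|a_n|^2<\infty.\tag{1}$$
Using conjugates of Blaschke products, they showed that (1) fails for general measurable $f$.

Earlier, Peller and Khrushchev [10], [9, Ch. 7] had proved the implication $f_+\in X\Rightarrow f\in X$ for many spaces $X\subset\mathrm{VMO}$, including the Besov spaces $B^s_{p,p}$ with $sp\ge1$. They assume a condition on the Toeplitz operator $T_f$, for which Fredholmness suffices. Volberg and Tolokonnikov [13] treated the related best approximation problem for further subspaces of VMO.

When $f_+=0$, the function $\bar f$ is inner. The smoothness of inner functions has been characterized through the zeros of their Frostman shifts; see Ahern [1] and, for doubling weights, Reijonen and Sugawa [11].

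### New results

We prove that, for **every** unimodular $f$ and every $s>0$,
$$f\in H^s\iff f_+\in H^s\ \text{ and }\sum_{F(z)=b}(1-|z|)^{1-2s}<\infty\ \text{ for a set of }b\in\mathbb D\text{ of positive area}.$$

To state the general result, call a *weight* any continuous nondecreasing function $\omega$ on $[0,\infty)$ that vanishes exactly at $0$. It is *doubling* if
$$D(\lambda):=\sup_{x>0}\omega(\lambda x)/\omega(x)<\infty\qquad(\lambda\ge1).$$
Examples are $x^\beta$ and $\log^\beta(1+x)$ for $\beta>0$. For $1<p<\infty$ put
$$e_g(x)=\inf_{\deg q\le x}\|g-q\|_p^p,\qquad [g]=[g]_{p,\omega}=\int_0^\infty e_g\,d\omega,$$
where $q$ runs over trigonometric polynomials. Then
$$[g]_{2,\omega}=\sum_n\omega(|n|)\,|\hat g(n)|^2.$$
For $\omega(x)=x^{sp}$, finiteness of $[g]_{p,\omega}$ means $g\in B^s_{p,p}$ [4, Ch. 7]. This space is $W^{s,p}$ when $s$ is not an integer. Finally, counting without multiplicity, set
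$$\mathcal N_\omega(b)=\sum_{z\in\mathbb D:\ F(z)=b}(1-|z|)\,\omega\Big(\frac1{1-|z|}\Big).$$

**Theorem 1.** *Let $1<p<\infty$, let $\omega$ be a doubling weight, and let $K\subset\mathbb D$ be a compact set of positive area. There is $C=C(p,\omega,K)$ such that, for every measurable unimodular $f$,*
$$C^{-1}\big(1+[f]\big)\ \le\ 1+[f_+]+\int_K\mathcal N_\omega\,dA\ \le\ C\big(1+[f]\big).\tag{2}$$
*Consequently, if $[f_+]<\infty$, exactly one of the following holds:*

- *$[f]<\infty$, and $\mathcal N_\omega(b)<\infty$ for almost every $b\in\mathbb D$;*
- *$[f]=\infty$, and $\mathcal N_\omega(b)=\infty$ for almost every $b\in\mathbb D$.*

Let $P$ denote the Poisson integral, and let
$$\sigma_g(z)=\big(P[|g|^2](z)-|P[g](z)|^2\big)^{1/2}$$
be the Garsia oscillation. One always has $\sigma_{f_-}\le1$.

**Corollary 2.** *Let $1<p<\infty$ and let $\omega$ be doubling. Then $[f_+]<\infty$ implies $[f]<\infty$ under each of the following hypotheses.*

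*(a) $f\in\mathrm{VMO}$.*

*(b) There is a subset of $\mathbb D$ of positive area each of whose points is taken by $F$ at most finitely many times.*

*(c) $\limsup_{|z|\to1}\sigma_{f_-}(z)<1$. This holds if $\operatorname{dist}_{L^\infty}(f,H^\infty+C(\mathbb T))<1$, and hence if $T_f$ is Fredholm.*

*(d) Every point of $\mathbb T$ has a neighbourhood on which $f$ omits some open arc of values.*

For example, (d) covers all $f=e^{i\varphi}$ with $\varphi$ real and $\|\varphi\|_\infty<\pi$.

The next theorem sharpens the conclusion of (1) under the original hypothesis.

**Theorem 3.** *Suppose that $D(\lambda)\to1$ as $\lambda\downarrow1$, as is the case for $x^{2s}$ and $\log^\beta(1+x)$. If $f\in\mathrm{VMO}$ and $\sum_n\omega(|n|)|a_n|^2=\infty$, then*
$$\lim_{R\to\infty}\ \frac{\sum_{n>0}\omega(\min(n,R))\,|a_{-n}|^2}{\sum_{n>0}\omega(\min(n,R))\,|a_n|^2}=1.$$

The doubling hypothesis cannot be dropped, even for continuous functions.

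**Theorem 4.** *Let $\omega$ be a weight with $\omega(n)=O(n)$. The implication*
$$\sum_{n>0}\omega(n)|a_n|^2<\infty\quad\Longrightarrow\quad\sum_{n\in\mathbb Z}\omega(|n|)|a_n|^2<\infty\tag{3}$$
*holds for all continuous unimodular $f$ if and only if $\omega(2n)=O(\omega(n))$.*

The Bourgain–Kahane theorem is Corollary 2(a) with $p=2$ and $\omega=x^{2s}$. The case $f_+=0$ of Theorem 1 is a result of Ahern's type. To my knowledge, Theorem 1 for general $f$ and Theorems 3 and 4 are new. The proofs do not use the earlier results described above.

The words "almost every" in Theorem 1 cannot be replaced by "every". Indeed, let $\bar f=\exp\frac{\zeta+1}{\zeta-1}$. Then $f_+=0$ and $f\notin H^{1/2}$, yet $F$ omits $0$. This example also shows that (d) cannot be allowed to fail at a single point.

The proof has two main steps. Section 3 shows that $f$ can oscillate only where $f_+$ oscillates or where $F$ covers a substantial part of $K$. Section 4 uses Newton's iteration for $1/f=\bar f$ to control negative frequencies by positive ones, up to a quadratic error. As in [2], the error is absorbed using small oscillation. Here the oscillation is small only outside an exceptional set, whose size is controlled by the first step.

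## 2. Preliminaries

The circle carries normalized Lebesgue measure $|\cdot|$, and $A$ is area measure. We write $P_z$ for the Poisson kernel and $\mathcal M$ for the Hardy–Littlewood maximal operator. Up to the end of the proof of Theorem 1, no constant depends on $f$. The standard facts on Poisson integrals, Carleson measures and VMO used below can be found in [7, Chs. I, III, VI].

**Projections.** By M. Riesz's theorem, the operators $\Pi_xg=\sum_{n>x}\hat g(n)\zeta^n$ are bounded on $L^p$, uniformly in $x$.

Let $V_N$ be the de la Vallée Poussin operator, with multiplier $\min(1,(2-|n|/N)_+)$. Its kernel has $L^1$ norm at most 3 and is bounded in modulus by $CP_{1-1/N}$. Since $V_N$ fixes polynomials of degree at most $N$,
$$\|g-V_Ng\|_p^p\le4^pe_g(N).\tag{4}$$

**Green's function.** Put $\rho(z,w)=|z-w|/|1-\bar wz|$ and $G=\log(1/\rho)$. Then
$$1-\rho^2=\frac{(1-|z|^2)(1-|w|^2)}{|1-\bar wz|^2},\qquad\frac{1-\rho^2}2\le G\le\frac{1-\rho^2}{2\rho^2}.\tag{5}$$

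**Oscillation.** We have $\sigma_g(z)^2=\min_{c\in\mathbb C}P[|g-c|^2](z)$, with the minimum at $c=P[g](z)$. Thus $g\mapsto\sigma_g(z)$ is a seminorm. Moreover $\sigma_g^2=\sigma_{g_+}^2+\sigma_{g_-}^2$. For our function $f$ we have $\sigma_f^2=1-|F|^2$, and the Littlewood–Paley identity gives
$$\sigma_{f_+}(z)^2=\frac2\pi\int_{\mathbb D}G(z,\cdot)|\partial F|^2dA,\qquad\sigma_{f_-}(z)^2=\frac2\pi\int_{\mathbb D}G(z,\cdot)|\bar\partial F|^2dA.\tag{6}$$
If $g\in\mathrm{VMO}$, then $\sigma_g(z)\to0$ as $|z|\to1$.

Let $\Lambda=|\partial F|^2+|\bar\partial F|^2$. From $|a_1|^2+|a_{-1}|^2\le1$ and Möbius invariance,
$$\Lambda(w)\le(1-|w|^2)^{-2}.\tag{7}$$
By (5) and (6), $(1-|w|)\Lambda\,dA$ is a Carleson measure with an absolute constant. Hence
$$\int_{\mathbb D}P[|u|](w)^p\,(1-|w|)\Lambda(w)\,dA(w)\le C_p\|u\|_p^p.\tag{8}$$

**The counting measure.** Fix a compact set $K\subset\mathbb D$ of positive area. Let $J=|\partial F|^2-|\bar\partial F|^2$ be the Jacobian of $F$, and define
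$$d\nu=\mathbf 1_K(F)\,|J|\,dA,\qquad G\nu(z)=\int G(z,w)\,d\nu(w),$$
$$Z(x)=\int_{\{1-|w|\le1/x\}}(1-|w|)\,d\nu(w).$$
Then $d\nu\le\Lambda\,dA$, and $Z$ is nonincreasing and bounded by an absolute constant. The area formula [5, §3.3] states that, for Borel $\Phi\ge0$,
$$\int_{\mathbb D}\Phi\,|J|\,dA=\int_{\mathbb C}\ \sum_{F(w)=b}\Phi(w)\,dA(b),$$
the inner sum being a measurable function of $b$. Together with Tonelli's theorem, it gives
$$\int_0^\infty Z\,d\omega=\int_K\mathcal N_\omega\,dA.\tag{9}$$

**Dilations.** For $0<R\le\infty$ put $\omega_R(x)=\omega(\min(x,R))$. If $\Phi\ge0$ is nonincreasing and $\lambda\ge1$, then
$$\int_0^\infty\Phi(x/\lambda)\,d\omega_R(x)\le D(\lambda)\int_0^\infty\Phi\,d\omega_R.\tag{10}$$
For $\Phi=\mathbf 1_{(0,t)}$ this is the inequality $\omega_R(\lambda t)\le D(\lambda)\omega_R(t)$. The general case follows by integrating over level sets.

## 3. A pointwise inequality

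Let $\mathcal Bv(\xi)=\mathrm{p.v.}\int v(b)(\xi-b)^{-2}dA(b)$ be the Beurling transform. It is bounded on $L^2(\mathbb C)$ and satisfies $\int v\,\mathcal Bu\,dA=\int u\,\mathcal Bv\,dA$. It is also of weak type $(1,1)$, with some constant $C_1$.

The next lemma is essentially due to Uy [12]. We include the standard duality proof, in the manner of Davie and Øksendal [3].

**Lemma 5.** *There is a Borel function $\psi$ with $0\le\psi\le\mathbf 1_K$, $\int\psi\,dA\ge A(K)/2$ and $|\mathcal B\psi|\le2C_1$ a.e.*

*Proof.* The set $\Psi$ of functions satisfying the first two conditions is convex and weakly compact in $L^2$, and so is $\mathcal B\Psi$. Suppose that $\mathcal B\Psi$ misses the closed convex set $\{u\in L^2:|u|\le2C_1\}$. By the Hahn–Banach theorem there is $v\in L^2$ such that
$$\operatorname{Re}\int v\,\mathcal B\psi\,dA>2C_1\|v\|_1\qquad\text{for all }\psi\in\Psi.$$
In particular $0<\|v\|_1<\infty$. Let $\psi$ be the indicator of $K\cap\{|\mathcal Bv|\le2C_1\|v\|_1/A(K)\}$. The weak type inequality shows that $\psi\in\Psi$. But $|\int\psi\,\mathcal Bv\,dA|\le2C_1\|v\|_1$, a contradiction. ∎

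**Proposition 6.** *For every unimodular $f$ and every $z\in\mathbb D$,*
$$\sigma_f(z)^2\le C_K\big(\sigma_{f_+}(z)^2+G\nu(z)\big).$$

*Proof.* Mollify the function $\psi$ of Lemma 5. This gives smooth functions $\psi_j\to\psi$ a.e., supported in a fixed disc $\{|b|\le r_0\}$ with $r_0<1$, such that
$$0\le\psi_j\le1,\qquad\int\psi_j\,dA\ge A(K)/2,\qquad|\mathcal B\psi_j|\le2C_1.$$
Put $U_j(\xi)=\int G(\xi,b)\psi_j(b)\,dA(b)$. This function is smooth on $\overline{\mathbb D}$ and vanishes on $\mathbb T$. It satisfies
$$\partial\bar\partial U_j=-\frac\pi2\psi_j,\qquad\partial^2U_j(\xi)=\frac12\mathcal B\psi_j(\xi)-\frac12\int\frac{\bar b^2\,\psi_j(b)}{(1-\bar b\xi)^2}\,dA(b).$$
So $|\partial^2U_j|\le C$. By (5), also $U_j(\xi)\ge c(1-|\xi|^2)$. Here $C$ and $c>0$ depend only on $K$.

Let $u=U_j\circ F$. Since $F$ is harmonic, the chain rule gives
$$\partial\bar\partial u=-\frac\pi2\psi_j(F)\,\Lambda+2\operatorname{Re}\big((\partial^2U_j)(F)\,\partial F\,\bar\partial F\big).$$
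The function $u$ is bounded and has radial limit $0$ a.e., because $|f|=1$. Also $|\partial\bar\partial u|\le C\Lambda$, which is integrable against $G(z,\cdot)$ by (6). Apply Green's formula on the discs $|w|<r$ and let $r\to1$. Dominated convergence yields
$$u(z)=-\frac2\pi\int_{\mathbb D}G(z,\cdot)\,\partial\bar\partial u\,dA.$$
Now $\Lambda\le|J|+2|\partial F||\bar\partial F|$. The Cauchy–Schwarz inequality and (6) therefore give
$$c\,\sigma_f(z)^2\le u(z)\le\int_{\mathbb D}G(z,\cdot)\,\psi_j(F)|J|\,dA+C\sigma_{f_+}(z)\,\sigma_{f_-}(z).$$

By the area formula, $J=0$ a.e. on the preimage of any null set. Thus $\psi_j(F)|J|\to\psi(F)|J|$ a.e., and these functions are dominated by $\Lambda$. Letting $j\to\infty$, we obtain
$$c\,\sigma_f^2\le G\nu+C\sigma_{f_+}\sigma_f\le G\nu+\frac c2\sigma_f^2+C'\sigma_{f_+}^2.$$
This proves the proposition. ∎

## 4. Estimates at a fixed scale

For $\Omega\subset\mathbb D\setminus\{0\}$, let $\Omega^*=\{z/|z|:z\in\Omega\}$ be its radial projection.

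**Lemma 7.** *Given $\eta>0$, there are $L\ge2$ and $C$, depending only on $\eta$ and $p$, with the following property. Let $g$ be $f$ or $f_+$, let $x\ge L$, and put*
$$\Omega=\{z\in\mathbb D:\ 1-|z|\le1/x,\ \sigma_g(z)\ge\eta\}.$$
*Then*
$$|\Omega^*|+\int_\Omega(1-|z|)\Lambda\,dA\le C\,e_g(x/L).$$

*Proof.* Put $M=\lfloor x/L\rfloor$, $h=V_Mf$, $d=f-h$ and $u=g-V_Mg$. Then $u$ is $d$ or $d_+$, and $\|d\|_\infty\le4$. We have $\|h\|_\infty\le3$, so $\|h'\|_\infty\le6M$ by Bernstein's inequality.

Let $z\in\Omega$. Comparing $h$ with the constant $h(z/|z|)$, we get
$$\sigma_{h_+}(z)^2\le\sigma_h(z)^2\le C\int_{-\pi}^{\pi}\min(1,M^2t^2)\,\frac{1-|z|}{t^2}\,dt\le CM(1-|z|)\le\frac CL.$$
Choose $L$ so that the right side is at most $\eta^2/4$. Then $\sigma_u(z)\ge\eta/2$.

Let $\phi$ be an automorphism of $\mathbb D$ with $\phi(0)=z$, and put $v=u\circ\phi-P[u](z)$. If $u=d$, then $|v|\le8$. If $u=d_+$, then $v=(d\circ\phi)_+$. In both cases $\|v\|_4\le C$. By Hölder's inequality,
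$$(\eta/2)^3\le\|v\|_2^3\le\|v\|_1\|v\|_4^2\le C\,P[|u|](z).$$
So $P[|u|]\ge c\eta^3$ on $\Omega$. The maximal theorem now bounds $|\Omega^*|$ by $C\|u\|_p^p$, and (8) gives the same bound for the integral. Finally, $\|u\|_p^p\le4^pe_g(M)=4^pe_g(x/L)$ by (4). ∎

Since $e_g$ is nonincreasing, the lemma remains true when $L$ is increased.

For an integer $N\ge2$ and $\varepsilon>0$, define
$$S_N(\zeta)=\sup_{1-1/N\le r<1}\sigma_f(r\zeta),\qquad E_{N,\varepsilon}=\{\zeta\in\mathbb T:S_N(\zeta)>\varepsilon\}.$$

**Lemma 8.** *There are $L\ge2$ and $C$, depending only on $\varepsilon$, $p$ and $K$, such that*
$$|E_{N,\varepsilon}|\le C\big(e_{f_+}(N/L)+Z(N/L)\big)\qquad(N\ge L).$$

*Proof.* Choose $\eta>0$ with $C_K(\eta^2+\eta)\le\varepsilon^2$. By Proposition 6, each $\zeta\in E_{N,\varepsilon}$ is the radial projection of a point $z$ with $1-|z|\le1/N$ at which
$$\sigma_{f_+}(z)\ge\eta\qquad\text{or}\qquad G\nu(z)\ge\eta.$$
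Lemma 7 handles the first case. In the second case, we split the integral defining $G\nu(z)$ into three parts.

*Points close to $z$.* By (7) and Möbius invariance, the region $\rho(z,w)<\tau$ contributes at most
$$\int_{|w|<\tau}\log\frac1{|w|}\,\frac{dA(w)}{(1-|w|^2)^2}.$$
Fix $\tau\in(0,1)$ so that this is at most $\eta/3$.

*Points far from the boundary.* The mean of $G(z,\cdot)$ over any circle $|w|=r<|z|$ equals $\log(1/|z|)\le2/N$. So by (7), the region $|w|<1-L/N$ contributes at most
$$\frac2N\int_{|w|<1-L/N}\frac{dA(w)}{(1-|w|^2)^2}\le\frac{2\pi}L.$$
Increase $L$ so that this is at most $\eta/3$.

*The remaining points.* These satisfy $\rho(z,w)\ge\tau$ and $1-|w|\le L/N$, and they contribute at least $\eta/3$. With $\xi=w/|w|$ we have $|1-\bar\xi z|\le2|1-\bar wz|$. Hence (5) gives
$$G(z,w)\le4\tau^{-2}(1-|w|)P_z(\xi).$$
Let $\mu$ be the image under radial projection of the measure $(1-|w|)\,d\nu$ restricted to $\{1-|w|\le L/N\}$. Its total mass is $Z(N/L)$, and we have shown that $P[\mu](z)\ge\eta\tau^2/12$. By the weak type inequality for the radial maximal function of $P[\mu]$, the corresponding points $\zeta$ lie in a set of measure at most $CZ(N/L)$. ∎

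**Lemma 9.** *Let $N\ge2$, $h=V_Nf$ and $d=f-h$. Then $|h|\le1+CS_N$. For $x\ge4N$,*
$$\Pi_x\bar f=-\Pi_x\big(\bar h^2\,\Pi_{x-4N}f\big)+\Pi_x\big(f\bar d^{\,2}\big).\tag{11}$$
*For every $\varepsilon>0$,*
$$\|d^2\|_p\le C_p\big(\varepsilon\|d\|_p+|E_{N,\varepsilon}|^{1/p}\big).\tag{12}$$

*Proof.* Expanding $f(\bar f-\bar h)^2$ and using $f\bar f=1$, we find
$$\bar f=2\bar h-\bar h^2f+f\bar d^{\,2}.$$
The spectrum of $h$ lies in $[-2N,2N]$, so applying $\Pi_x$ gives (11).

For an arc $I$, let $d_I$ be the mean of $d$ on $I$. We claim that
$$\int_I|d-d_I|\le C\int_IS_N\qquad\text{for every arc }I.\tag{13}$$

First let $|I|\le1/N$ and $\zeta\in I$. Put $r=1-1/N$, $z=r\zeta$ and $z'=(1-|I|)\zeta$. Since $\mathbf 1_I/|I|\le CP_{z'}$,
$$\frac1{|I|}\int_I|f-F(z')|\le C\sigma_f(z')\le CS_N(\zeta).$$
For $\xi\in I$, the kernel bound for $V_N$ and Harnack's inequality give
$$|h(\xi)-F(z)|\le CP[|f-F(z)|](r\xi)\le CP[|f-F(z)|](z)\le CS_N(\zeta).$$
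Taking $\xi=\zeta$ proves $|h|\le1+CS_N$. The two estimates together show that
$$\frac1{|I|}\int_I\big|d-(F(z')-F(z))\big|\le CS_N(\zeta).$$
Thus $|I|^{-1}\int_I|d-d_I|\le CS_N(\zeta)$, and integrating over $\zeta\in I$ gives (13).

If $|I|=1/N$, then $z=z'$, and we even get $\int_I|d|\le C\int_IS_N$. Any longer arc is a union of subarcs of length $1/N$ with overlap at most two a.e. This proves (13) in general.

Let $d^\#(\zeta)=\sup_{I\ni\zeta}|I|^{-1}\int_I|d-d_I|$, and write $E=E_{N,\varepsilon}$. Since $S_N\le\varepsilon+\mathbf 1_E$, (13) gives $d^\#\le C(\varepsilon+\mathcal M\mathbf 1_E)$. Also $d^\#\le2\mathcal Md\le8$. Multiplying these bounds,
$$(d^\#)^2\le C(\varepsilon\,\mathcal Md+\mathcal M\mathbf 1_E).$$
The function $d$ is bounded and has mean zero, so the Fefferman–Stein inequality [6] gives $\|d\|_{2p}\le C_p\|d^\#\|_{2p}$. Now (12) follows from the boundedness of $\mathcal M$ on $L^p$. ∎

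## 5. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1.** The function $f-\Pi_{6N}f-\overline{\Pi_{6N}\bar f}$ is a trigonometric polynomial of degree at most $6N$. Hence
$$e_f(6N)^{1/p}\le\|\Pi_{6N}f\|_p+\|\Pi_{6N}\bar f\|_p.$$
If $y\ge N$ and $\deg q\le N$, then $\Pi_yf=\Pi_y(f_+-q)$. So $\|\Pi_yf\|_p^p\le C_pe_{f_+}(N)$ for $y\ge N$. Apply (11) with $x=6N$, and use $|h|\le3$, (12) and (4). This gives
$$e_f(6N)\le C_p\big(\varepsilon^pe_f(N)+e_{f_+}(N)+|E_{N,\varepsilon}|\big),$$
where $C_p$ does not depend on $\varepsilon$.

Fix $\varepsilon$ so that $C_p\varepsilon^pD(12)\le1/2$, and take $L$ from Lemma 8. For $x\ge12L$, the integer $N=\lfloor x/6\rfloor$ satisfies $N\ge x/12\ge L$. By monotonicity,
$$e_f(x)\le\frac{e_f(x/12)}{2D(12)}+C\,(e_{f_+}+Z)\Big(\frac x{12L}\Big)\qquad(x\ge12L).$$
For $x<12L$ we use $e_f\le1$. Integrate against $d\omega_R$ with $R<\infty$, and apply (10):
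$$\int_0^\infty e_f\,d\omega_R\le\omega(12L)+\frac12\int_0^\infty e_f\,d\omega_R+CD(12L)\int_0^\infty(e_{f_+}+Z)\,d\omega.$$
The integral on the left is at most $\omega(R)<\infty$, so the middle term on the right can be absorbed. Letting $R\to\infty$ and using (9) proves the first inequality in (2).

For the second inequality, note that $e_{f_+}\le C_pe_f$ by M. Riesz's theorem. On $F^{-1}(K)$ we have $\sigma_f^2\ge1-\max_{b\in K}|b|^2>0$. So Lemma 7 with $g=f$ gives $Z(x)\le Ce_f(x/L')$ for $x\ge L'$, with a suitable $L'$. Since $Z$ is bounded, (9) and (10) give
$$\int_K\mathcal N_\omega\,dA\le C(1+[f]).$$

It remains to prove the dichotomy. If $[f]<\infty$, exhaust $\mathbb D$ by closed discs $K$ to see that $\mathcal N_\omega<\infty$ a.e. Conversely, if $\mathcal N_\omega$ is finite on a set of positive area, it is bounded on some compact set $K\subset\mathbb D$ of positive area. Then (2) and $[f_+]<\infty$ give $[f]<\infty$. ∎

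**Proof of Corollary 2.** Case (b) follows at once from the dichotomy. Case (a) is contained in (c), since $\sigma_{f_-}\le\sigma_f\to0$.

For (c), choose $\delta\in(0,1)$ such that $\sigma_{f_-}^2\le1-2\delta^2$ near $\mathbb T$, and let $K=\{|b|\le\delta\}$. At points near $\mathbb T$ where $F\in K$,
$$\sigma_{f_+}^2=1-|F|^2-\sigma_{f_-}^2\ge\delta^2.$$
Lemma 7 with $g=f_+$ gives $Z(x)\le Ce_{f_+}(x/L)$ for all large $x$. So $\int_K\mathcal N_\omega\,dA<\infty$ by (9) and (10), and Theorem 1 applies.

For the last sentence of (c), suppose $f=u+v+w$ with $u\in H^\infty$, $v$ continuous and $\|w\|_\infty<1$. Then $\sigma_{f_-}\le\sigma_v+\|w\|_\infty$, and $\sigma_v\to0$ at the boundary. Such a decomposition exists whenever $T_f$ is Fredholm [9, Ch. 3].

Finally, we show that (d) implies (c). Fix $\zeta\in\mathbb T$. Near $\zeta$, the values of $f$ lie in a closed arc $\Gamma\ne\mathbb T$. Choose a closed disc $K\subset\mathbb D$ disjoint from the convex hull of $\Gamma$. The distance from $F(z)$ to this hull tends to $0$ as $z\to\zeta$, so $\nu$ vanishes near $\zeta$. By (5),
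$$G\nu(z)\le C(1-|z|)\int(1-|w|)\,d\nu(w)\to0\qquad(z\to\zeta).$$
Proposition 6 now gives $\sigma_{f_-}^2\le C_K(1-\sigma_{f_-}^2)+o(1)$ as $z\to\zeta$. Thus $\limsup_{z\to\zeta}\sigma_{f_-}(z)<1$ for each $\zeta$, and (c) follows by compactness of $\mathbb T$. ∎

## 6. Proof of Theorem 3

Take $p=2$, and put
$$T_\pm(x)=\sum_{n>x}|a_{\pm n}|^2,\qquad\Sigma_\pm(R)=\int_0^\infty T_\pm\,d\omega_R=\sum_{n>0}\omega_R(n)|a_{\pm n}|^2.$$
Write $T=T_++T_-$ and $\Sigma=\Sigma_++\Sigma_-$. By hypothesis, $\Sigma(R)\to\infty$.

Fix $0<\delta<1/5$. For large $x$, apply Lemma 9 with $N=\lfloor\delta x\rfloor$. Since $f\in\mathrm{VMO}$, we have $\sup_{\mathbb T}S_N\to0$ as $x\to\infty$. Therefore
$$\|h\|_\infty\le1+o(1),\qquad\|d^2\|_2\le o(1)\|d\|_2\le o(1)\,T(\delta x)^{1/2}.$$
The operator $\Pi_x$ is a contraction on $L^2$, so (11) gives
$$T_-(x)^{1/2}\le(1+o(1))\,T_+((1-4\delta)x)^{1/2}+o(1)\,T(\delta x)^{1/2}.$$
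Since $T_+((1-4\delta)x)\le T(\delta x)$, squaring yields
$$T_-(x)\le T_+((1-4\delta)x)+o(1)\,T(\delta x).$$

Given $\varepsilon>0$, choose $x_0$ beyond which this holds with $\varepsilon$ in place of $o(1)$. Integrating against $d\omega_R$ and using (10), we get
$$\Sigma_-(R)\le D\Big(\frac1{1-4\delta}\Big)\Sigma_+(R)+\varepsilon D(1/\delta)\,\Sigma(R)+\omega(x_0).$$
Divide by $\Sigma(R)$. Let $R\to\infty$, then $\varepsilon\to0$, then $\delta\to0$. We obtain
$$\limsup_{R\to\infty}\frac{\Sigma_-(R)-\Sigma_+(R)}{\Sigma(R)}\le0.$$
The same argument applied to $\bar f$ exchanges $\Sigma_+$ and $\Sigma_-$. Hence $\Sigma_-(R)/\Sigma_+(R)\to1$. ∎

## 7. Proof of Theorem 4

If $\omega(2n)=O(\omega(n))$, the piecewise linear interpolant of $(\omega(n))_{n\ge0}$ is a doubling weight. Corollary 2(a) then gives (3).

Conversely, assume (3) for all continuous unimodular functions. Take $p=2$ and normalize $\omega(1)=1$. Let $X$ be the Banach space of functions $q$ in the disc algebra for which
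$$\|q\|_X=\|q\|_\infty+[q]^{1/2}<\infty.$$

*Step 1: $X$ is closed under inversion.* If $u\in H^\infty$ and $g\in L^2$, then $\Pi_x(\bar ug)=\Pi_x(\bar u\,\Pi_xg)$. Taking squared norms and integrating against $d\omega$ gives
$$[(\bar ug)_+]\le\|u\|_\infty^2\,[g_+].\tag{14}$$
Let $Q\in X$ have no zeros in $\overline{\mathbb D}$. The function $f=Q/\bar Q$ is continuous and unimodular, and $[f_+]<\infty$ by (14). By (3), $[(\bar f)_+]<\infty$. Since $1/Q=\overline{(1/Q)}\,\bar f$, a second use of (14) shows that $1/Q\in X$.

*Step 2: $X$ is an algebra.* We use a form of Hua's identity. If $q\in X$ and $\|q\|_\infty<1$, Step 1 gives
$$\frac1{1-q^2}=\frac12\Big(\frac1{1-q}+\frac1{1+q}\Big)\in X.$$
Applying Step 1 again, we get $q^2\in X$. By scaling and polarization, $X$ is closed under products. Multiplication is separately continuous by the closed graph theorem, and hence jointly continuous by the uniform boundedness principle. Thus
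$$\|q^2\|_X\le C\|q\|_X^2\qquad(q\in X).\tag{15}$$

*Step 3: a test polynomial.* For $n\ge4$, put
$$k=\min(\lfloor\omega(n)\rfloor,\lfloor n/4\rfloor),\qquad q(z)=\frac1k\sum_{j=n-k+1}^nz^j.$$
Since $1\le\omega(n)=O(n)$, the integer $k$ is comparable to $\omega(n)$. We have $\|q\|_\infty=1$ and $[q]\le\omega(n)/k$, so $\|q\|_X\le C$.

The polynomial $q^2$ has $2k-1$ nonzero coefficients. They sum to 1 and lie at frequencies at least $3n/2$. By the Cauchy–Schwarz inequality,
$$[q^2]\ge\frac{\omega(3n/2)}{2k}.$$
Now (15) gives $\omega(3n/2)\le Ck\le C\omega(n)$. Applying this at $n$ and at $\lfloor3n/2\rfloor$ gives $\omega(2n)=O(\omega(n))$. ∎

## References

1. P. Ahern, *The mean modulus and the derivative of an inner function*, Indiana Univ. Math. J. 28 (1979).
2. J. Bourgain and J.-P. Kahane, *Sur les séries de Fourier des fonctions continues unimodulaires*, Ann. Inst. Fourier 60 (2010).
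3. A. M. Davie and B. Øksendal, *Analytic capacity and differentiability properties of finely harmonic functions*, Acta Math. 149 (1982).
4. R. A. DeVore and G. G. Lorentz, *Constructive Approximation*, Springer, 1993.
5. L. C. Evans and R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.
6. C. Fefferman and E. M. Stein, *$H^p$ spaces of several variables*, Acta Math. 129 (1972).
7. J. B. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.
8. J.-P. Kahane, *Winding numbers and Fourier series*, arXiv:1003.5748.
9. V. V. Peller, *Hankel Operators and Their Applications*, Springer, 2003.
10. V. V. Peller and S. V. Khrushchev, *Hankel operators, best approximations, and stationary Gaussian processes*, Russian Math. Surveys 37 (1982).
11. A. Reijonen and T. Sugawa, *Characterizations for inner functions in certain function spaces*, arXiv:1801.09832.
12. N. X. Uy, *Removable sets of analytic functions satisfying a Lipschitz condition*, Ark. Mat. 17 (1979).
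13. A. L. Volberg and V. A. Tolokonnikov, *Hankel operators and problems of best approximation of unbounded functions*, Zap. Nauchn. Sem. LOMI 141 (1985); English translation, J. Soviet Math. 37 (1987).
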